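\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsfonts,amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\G{{\mathbb G}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Interval Exchanges and Absolutely Continuous Spectrum]
{Typical Interval Exchanges \\ and Absence of Absolutely Continuous Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that, over almost every interval exchange transformation which is not a rotation, every non-constant continuous sampling function generates Schr\"odinger operators without absolutely continuous spectrum. We then obtain the same conclusion in the presence of any almost periodic or distal background, and for almost all translation flows in every stratum of higher genus. For H\"older potentials we show that on every translation surface, in almost every direction, absolutely continuous spectrum forces almost periodicity.
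\end{abstract}

\maketitle

\section{Introduction}

An invertible map $T$ of the interval $I=[0,1)$ and a bounded function $f:I\to\R$, the \emph{sampling function}, determine for each $x\in I$ a Schr\"odinger operator on $\ell^2(\Z)$:
\begin{equation}
\label{eq:op}
(H_x\psi)(n)=\psi(n+1)+\psi(n-1)+f(T^nx)\,\psi(n)\,.
\end{equation}
When $T$ is ergodic with respect to the Lebesgue measure, the transfer matrices of the equation $H_x\psi=E\psi$ have an almost sure exponential growth rate $L(E)\geq 0$, the \emph{Lyapunov exponent}. By the Ishii--Pastur--Kotani theorem (see \cite{Ko84}, \cite{Si83}), the absolutely continuous spectrum of $H_x$ is empty for almost all $x$ if and only if $L(E)>0$ for almost all $E\in\R$.

If $T$ is a Diophantine rotation, small analytic sampling functions produce absolutely continuous spectrum \cite{DS75}. We are concerned with the next simplest class of maps, the \emph{interval exchange transformations} (IET's). The IET $T_{\lambda,\pi}$ cuts $I$ into $d\geq 2$ subintervals of lengths $\lambda_1,\dots,\lambda_d$ and rearranges them by translations according to a permutation $\pi$. The permutation is \emph{irreducible} if it preserves no set $\{1,\dots,k\}$ with $k<d$, and it is a \emph{rotation} if $\pi(i+1)\equiv\pi(i)+1$ mod $d$ for all $i<d$.

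\smallskip
We recall what is known about the operators \eqref{eq:op} over IET's.

Sampling functions which are constant on the exchanged intervals lead, for typical lengths, to spectrum of zero Lebesgue measure \cite{DL06}, \cite{CGO08}. In a general setting, D.~Damanik and R.~Killip \cite{DK05} showed how a discontinuity of the sampling function can rule out absolutely continuous spectrum. Continuous sampling functions were studied by J.~Chaika, D.~Damanik and H.~Kr\"uger, who found two sufficient conditions. The first restricts the permutation, and the second restricts the function.

\begin{theorem}\cite{CDK09}
\label{thm:CDK}
Let $T$ be an IET which satisfies Keane's condition and let $f$ be a non-constant continuous function on $[0,1]$. The operators \eqref{eq:op} have no absolutely continuous spectrum in each of the following cases:
\begin{enumerate}
\item the permutation of $T$ is of type W;
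\item $T$ is weakly mixing and $f$ is Lipschitz.
\end{enumerate}
\end{theorem}

The type W condition is combinatorial. It holds for the order reversing permutation when $d$ is odd, and it fails when $d$ is even. The weak mixing hypothesis is typically satisfied, by a theorem of A.~Avila and G.~Forni which completed earlier work of W.~Veech \cite{Ve84} and others.

\begin{theorem}\cite{AvF07}
\label{thm:AvF}
If $\pi$ is irreducible and is not a rotation, then $T_{\lambda,\pi}$ is weakly mixing for Lebesgue almost all $\lambda$.
\end{theorem}

These results leave open whether a typical IET can carry a non-constant continuous sampling function with absolutely continuous spectrum. The first case which they do not cover is that of four intervals in reversed order. The question is an instance of the Kotani--Last conjecture, according to which an ergodic potential with absolutely continuous spectrum should be almost periodic. That conjecture is false in general, as shown by Avila \cite{Av15} and by A.~Volberg and P.~Yuditskii \cite{VY14}. In fact Avila's examples can be taken weakly mixing.

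\bigskip
In this paper we answer the question for all permutations. A function on $I$ is called \emph{piecewise continuous} if $I$ is a finite union of intervals $[a,b)$ on each of which the function is uniformly continuous.

\begin{theorem}
\label{thm:IET}
Let $\pi$ be an irreducible permutation which is not a rotation. There is a set of length vectors $\lambda$ of full Lebesgue measure for which $T=T_{\lambda,\pi}$ has the following property. For every non-constant piecewise continuous function $f:I\to\R$ and for every $x\in I$, the operator $H_x$ has no absolutely continuous spectrum. Consequently $L(E)>0$ for almost all $E\in\R$.
\end{theorem}

\begin{remark}
The set of full measure does not depend on $f$. No modulus of continuity and no lower bound on the size of $f$ are assumed. Some exceptional IET's must be excluded. For instance, the Arnoux--Yoccoz map is continuously semi-conjugate to a Diophantine translation of the $2$-torus \cite{Ar88}, so the examples of \cite{DS75} pull back to it.
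\end{remark}

The conclusion cannot be undone by coupling the IET to a second system which does have absolutely continuous spectrum. Let $R$ be a minimal distal homeomorphism of a compact metric space $Y$, such as a minimal translation of a compact group or a skew-shift. A function on $I\times Y$ is called piecewise continuous if it is uniformly continuous on $[a,b)\times Y$ for each interval $[a,b)$ of a finite partition of $I$.

\begin{theorem}
\label{thm:distal}
Let $T$ belong to the set of full measure of Theorem~\ref{thm:IET}. Let $(Y,R)$ be a minimal distal system and let $F:I\times Y\to\R$ be piecewise continuous. Assume that, for some $(x,y)\in I\times Y$, the Schr\"odinger operator with potential $n\mapsto F(T^nx,R^ny)$ has non-empty absolutely continuous spectrum. Then $F$ does not depend on its first variable.
\end{theorem}

In particular, adding a non-constant term $f(T^nx)$, however small, to any almost periodic potential destroys all of its absolutely continuous spectrum.

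\smallskip
We have similar results in continuous time. Let $(\phi_t)$ be a directional flow on a translation surface $M$ and let $V:M\to\R$ be continuous. A point $p\in M$ is \emph{regular} if its trajectory never meets a singularity. For such a point we consider the operator
\begin{equation}
\label{eq:op_cont}
H_p=-\frac{d^2}{dt^2}+V(\phi_t(p)) \quad\text{on } L^2(\R)\,.
\end{equation}

\begin{theorem}
\label{thm:flow}
In every stratum of translation surfaces of genus $g\geq 2$, the vertical flow of almost every surface with respect to the Masur--Veech measure has the following property. For every non-constant continuous function $V$ and every regular point $p$, the operator $H_p$ has no absolutely continuous spectrum.
\end{theorem}

If the potential is H\"older, the surface can be arbitrary.

\begin{theorem}
\label{thm:every}
On every translation surface $M$, the flow in almost every direction has the following property. If $V$ is H\"older continuous and $H_p$ has non-empty absolutely continuous spectrum for some regular point $p$, then the potential $t\mapsto V(\phi_t(p))$ is almost periodic. If in addition the flow is weakly mixing, then $V$ is constant.
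\end{theorem}

F.~Arana-Herrera, J.~Chaika and G.~Forni \cite{ACF24} proved that a translation surface is weakly mixing in almost every direction unless it has an affine factor map onto the circle. Their theorem and Theorem~\ref{thm:every} immediately give the following statement.

\begin{corollary}
Let $P$ be a rational polygon whose unfolding has no affine factor map onto the circle. For almost every direction, and for every non-constant H\"older function $V$ on $P$, the Schr\"odinger operator whose potential is obtained by sampling $V$ along a regular billiard trajectory in that direction has no absolutely continuous spectrum.
\end{corollary}

\begin{remark}
We do not know whether Theorem~\ref{thm:every} holds for all continuous functions~$V$.
\end{remark}

Theorem~\ref{thm:IET} is derived from a purely dynamical result.

\begin{theorem}
\label{thm:factor}
Let $\pi$ be an irreducible permutation which is not a rotation. For Lebesgue almost all $\lambda$, if $f:[0,1]\to\C$ is continuous and $f\circ T_{\lambda,\pi}^n$ is continuous on $I$ for all $n\geq 0$, then $f$ is constant.
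\end{theorem}

\begin{corollary}
\label{cor:factor}
Let $T$ be as in Theorem~\ref{thm:factor} and let $S$ be a continuous self-map of a metric space $Z$. Every continuous map $P:[0,1]\to Z$ such that $P\circ T=S\circ P$ on $I$ is constant.
\end{corollary}

The reduction of the spectral problem to the continuity of the functions $f\circ T^n$ is due to Chaika, Damanik and Kr\"uger \cite{CDK09}. If $f$ is Lipschitz and these functions are all continuous, then they have a common Lipschitz constant, and weak mixing finishes the proof. For a general continuous $f$ no such compactness is available.

Our main observation is that continuity of the iterates makes the heights of the Rauzy--Veech towers almost periods of $f$ in the uniform norm. The errors tend to zero in density, but they need not be summable, so we cannot produce an eigenfunction and invoke weak mixing. We show instead that the spectral measure of $f$, for the Koopman operator, is carried by the frequencies whose renormalizations stay near the integer lattice along a set of times of upper density one.

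This is a discrete version of the weak stable set introduced by Forni in \cite{F22}, after \cite{AvF07}. It has Hausdorff dimension zero by an Erd\H{o}s--Kahane argument, of the kind used in \cite{AvF07}, \cite{F22} and by A.~Bufetov and B.~Solomyak \cite{BS14}. On the other hand, the effective weak mixing theorems of Forni \cite{F22} and of Avila, Forni and P.~Safaee \cite{AFS23} imply that such a set carries no spectral mass.

\smallskip
The paper is organized as follows. In section~\ref{sec:IET} we fix a common model for IET's and translation flows and collect the results that we need about it. In section~\ref{sec:limits} we derive continuity of the iterates from the presence of absolutely continuous spectrum. The estimate on almost periods, which is the core of the paper, is proved in section~\ref{sec:periods}. In section~\ref{sec:weak_stable} we locate the spectral measure in the weak stable set and bound the dimension of that set. The results stated above are proved in section~\ref{sec:proofs}. A standard fact on spectral measures is deferred to section~\ref{sec:spectral}.

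\section{Interval Exchanges and Translation Flows}
\label{sec:IET}

Let $T=T_{\lambda,\pi}$, with $\pi$ irreducible, exchange the intervals $I_1,\dots,I_d$, which are closed on the left and open on the right. Let $u_1,\dots,u_{d-1}$ be the endpoints of the intervals $I_\alpha$ which lie in $(0,1)$, and let $v_1,\dots,v_{d-1}$ be those of the intervals $T(I_\alpha)$. \emph{Keane's condition} requires that $T^m(v_j)\neq u_i$ for all $i,j$ and all $m\geq 0$. It holds for almost all $\lambda$ and it implies minimality \cite{Ke75}. We assume it from now on.

Let $\G$ denote either $\R$ or $\Z$. For a vector $h\in\G^d$ with positive entries we set
$$
X:=\{(x,s)\,:\,x\in I_\alpha,\ s\in\G,\ 0\leq s<h_\alpha,\ 1\leq\alpha\leq d\}\,.
$$
The \emph{special flow} $(\phi_t)_{t\in\G}$ on $X$ increases the second coordinate at unit speed, with $(x,h_\alpha)$ identified to $(Tx,0)$ for $x\in I_\alpha$. It preserves the normalized product measure on $X$. We identify $I$ with $I\times\{0\}$.

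We use two instances of this construction. For $\G=\Z$ and $h=(1,\dots,1)$ we get $X=I$ and $\phi_n=T^n$. For $\G=\R$ we get the zippered rectangles model \cite{Ve82} of the vertical flow on a translation surface $M$ without vertical saddle connections, after a rescaling of the horizontal direction. In the second case the natural map $X\to M$ is Lipschitz on each rectangle, and it conjugates the two flows away from the singular trajectories. Sets of full Lebesgue measure of length vectors correspond to sets of full Masur--Veech measure of surfaces.

\subsection*{Towers}
Rauzy--Veech induction, observed along an increasing sequence of times, gives nested intervals $I=I^0\supset I^1\supset\cdots$ with left endpoint $0$. The first return map $T_n$ of $T$ to $I^n$ exchanges $d$ intervals $I^n_\alpha$. The return time of $I^n_\alpha$ to $I^n$ under the special flow is a constant $h^n_\alpha$. For $0\leq s<h^n_\alpha$ the map $\phi_s$ sends $I^n_\alpha$ by a translation into a horizontal segment of one of the $d$ rectangles which form $X$.

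Let $(B_n)_{\alpha\beta}$ be the number of visits of $I^{n+1}_\alpha$ to $I^n_\beta$ before its return to $I^{n+1}$. Then $B_n\in GL(d,\Z)$ and
$$
h^{n+1}=B_nh^n\,,\qquad |I^n_\beta|=\sum_\alpha (B_n)_{\alpha\beta}|I^{n+1}_\alpha|\,.
$$
We write $Q_n:=B_{n-1}\cdots B_0$. The norm of a vector is the maximum norm, and the norm of a matrix is the associated operator norm, that is, the largest sum of the absolute values in a row.

We always choose the times so that all entries of all the matrices $B_n$ are positive. Then $\Vert B_n\Vert\geq d\geq 2$, and for all $n\geq 1$ we have
\begin{equation}
\label{eq:towers}
|I^n|\leq d^{-n}\,,\qquad \min_\alpha h^n_\alpha\geq d^n\min_\alpha h_\alpha\,,\qquad
\Vert h^n\Vert\leq\Vert B_{n-1}\Vert\min_\alpha h^n_\alpha\,.
\end{equation}
The last inequality holds because every entry of $h^n$ lies between $\Vert h^{n-1}\Vert$ and $\Vert B_{n-1}\Vert\,\Vert h^{n-1}\Vert$.

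\begin{definition}
The IET $T$ is \emph{tame} if the times can be chosen so that
\begin{equation}
\label{eq:tame}
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{k<n,\ \Vert B_k\Vert>K}\log\Vert B_k\Vert=0\,.
\end{equation}
It has \emph{Roth growth} if the times can be chosen so that, for every $\epsilon>0$, there is $C_\epsilon>0$ with $\Vert B_n\Vert\leq C_\epsilon\Vert Q_n\Vert^\epsilon$ for all $n\geq 1$.
\end{definition}

\begin{lemma}
\label{lemma:tame}
For every irreducible $\pi$ and almost all $\lambda$, the IET $T_{\lambda,\pi}$ is tame.
\end{lemma}

\begin{proof}
A.~Zorich \cite{Zo96} constructed an acceleration of the induction which is ergodic for a probability measure in the Lebesgue class, and whose matrices have integrable logarithmic norm. Fix a cylinder $\Delta$ of positive measure, given by $r$ steps of this acceleration, along which the product of the matrices is positive. Let $A_0,A_1,\dots$ be the matrices of the successive returns to $\Delta$. By Kac's formula $\log\Vert A_0\Vert$ is integrable on $\Delta$.

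Let $B_n$ be the product of the $r$ matrices $A_k$ with $rn\leq k<r(n+1)$, and include in $B_0$ the steps which precede the first visit to $\Delta$. Each $B_n$ is a product of invertible non-negative matrices, one of which is positive, so it is positive. If $n\geq 1$ and $\Vert B_n\Vert>K$, then the largest of its factors $A_k$ has norm greater than $K^{1/r}$, and $\log\Vert B_n\Vert$ is at most $r$ times the logarithm of that norm. Formula \eqref{eq:tame} now follows from Birkhoff's theorem for the first return map to $\Delta$.
\end{proof}

Roth growth follows from condition (a) in the definition of Roth type by S.~Marmi, P.~Moussa and J.-C.~Yoccoz \cite{MMY05}, after grouping a fixed number of steps of their acceleration so as to obtain positive matrices. By the work of J.~Chaika and A.~Eskin \cite{CE15}, on every translation surface the flow in almost every direction is a special flow over an IET which satisfies this condition.

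\subsection*{Genus}
The intersection matrix of $\pi$ is the antisymmetric matrix $\Omega_\pi$ whose entry $(\alpha,\beta)$, for $\alpha<\beta$, equals $1$ if $\pi(\alpha)>\pi(\beta)$ and $0$ otherwise. Its rank is $2g$, where $g\geq 1$ is the \emph{genus} of $\pi$. Veech (see \cite{Ve84}, \S 5) showed that $\ker\Omega_\pi$ is spanned by a family of vectors with entries in $\{-1,0,1\}$, and that the inverse transpose of $Q_n$ maps this family onto the corresponding family for the permutation of $T_n$.

The following fact is well known. We give the short proof.

\begin{lemma}
\label{lemma:genus_one}
If $\pi$ has genus one and is not a rotation, then the vector $(1,\dots,1)$ is not orthogonal to $\ker\Omega_\pi$.
\end{lemma}

\begin{proof}
Assume that it is, so that it belongs to the range of $\Omega_\pi$. The first row of $\Omega_\pi$, which also belongs to the range, is the indicator vector of the set $J=\{\alpha:\pi(\alpha)<\pi(1)\}$. This set is non-empty by irreducibility and it does not contain $1$. Since the rank is $2$, these two vectors span the range. Hence every column of $\Omega_\pi$ is constant on $J$ and on its complement $J^c$.

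The diagonal entries vanish, so $\Omega_\pi$ vanishes on $J\times J$ and on $J^c\times J^c$. For $\beta\in J^c$ and $\alpha\in J$, the entry $(\beta,\alpha)$ equals the entry $(1,\alpha)$, which is $1$. Thus $J^c$ precedes $J$, and $\pi$ interchanges these two blocks while preserving the order within each. This means that $\pi$ is a rotation.
\end{proof}

\subsection*{Effective weak mixing}
We say that the special flow is \emph{polynomially weakly mixing} if there is a dense set of zero average functions $u\in L^2(X)$ for each of which there are $C,a>0$ such that
\begin{equation}
\label{eq:pwm}
\frac1{\mathcal T}\int_0^{\mathcal T}|\langle u\circ\phi_t,u\rangle|^2\,dt\leq C\,\mathcal T^{-a}\,,\quad\text{for all }\mathcal T\geq 1\,.
\end{equation}
Here density is meant in the subspace of zero average functions, and the integral is a sum when $\G=\Z$.

\begin{theorem}
\label{thm:pwm}
The following are polynomially weakly mixing:
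\begin{enumerate}
\item {\rm(Forni \cite{F22})} the vertical flow of Masur--Veech almost every surface, in every stratum of genus $g\geq 2$;
\item {\rm(Avila--Forni--Safaee \cite{AFS23})} the map $T_{\lambda,\pi}$, for every irreducible permutation $\pi$ of genus $g\geq 2$ and almost all $\lambda$.
\end{enumerate}
\end{theorem}

The bound \eqref{eq:pwm} is proved in these papers for sufficiently smooth functions and for Lipschitz functions, respectively.

\section{Limit Potentials}
\label{sec:limits}

In this section we adapt the argument of \cite{CDK09} to the generality that we need. It is convenient to rely on a deterministic theorem of C.~Remling.

Let $v$ be a bounded potential on $\Z$, or a bounded continuous potential on $\R$. A \emph{right limit} of $v$ is a locally uniform limit of translates $v(\cdot+t_j)$ with $t_j\to+\infty$. \emph{Left limits} are defined in the same way with $t_j\to-\infty$.

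\begin{theorem}\cite{Re07}, \cite{Re11}
\label{thm:Remling}
Assume that the Schr\"odinger operator with potential $v$ has non-empty absolutely continuous spectrum. Then either the set of right limits of $v$, or the set of left limits of $v$, has the following property: two of its members which coincide on a half-line coincide everywhere.
\end{theorem}

Indeed, the restriction of the operator to one of the two half-lines has absolutely continuous spectrum. Remling proves that the corresponding limits are all reflectionless on a common set of positive Lebesgue measure, and that a potential which is reflectionless on such a set is determined by its restriction to any half-line.

\begin{definition}
\label{def:flat}
A bounded function $F:X\to\C$ is \emph{transversally continuous} if it has the following two properties.
\begin{enumerate}
\item There is a non-decreasing function $\omega$, with $\omega(\delta)\to 0$ as $\delta\to 0$, such that $|F(x,s)-F(y,s)|\leq\omega(|x-y|)$ whenever $(x,s)$ and $(y,s)$ lie in the same rectangle of $X$.
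\item For every $t\in\G$ with $t\geq 0$, the function $x\mapsto F(\phi_t(x))$ is continuous on $I$.
\end{enumerate}
\end{definition}

The second property is qualitative: no uniformity in $t$ is required.

\begin{lemma}
\label{lemma:flat_IET}
Let $T$ be weakly mixing, let $(Y,R)$ be a minimal distal system and let $F:I\times Y\to\R$ be piecewise continuous. Assume that the potential $n\mapsto F(T^nx,R^ny)$ has non-empty absolutely continuous spectrum for some $(x,y)$. Then, for every $z\in Y$, the function $F(\cdot,z)$ is transversally continuous for $T$.
\end{lemma}

\begin{proof}
Let $D\subset I$ be the union of the full orbits of $0$, of the points $u_i$ and of the endpoints in $I$ of the partition associated with $F$. Replace each non-zero point $c\in D$ by two points $c^-<c^+$, and add a point $1^-$. With the order topology we obtain a Cantor set $\hat I$. The map $T$ extends to a homeomorphism $\hat T$ of $\hat I$, which is minimal by Keane's condition, and $F$ extends continuously to $\hat I\times Y$.

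The Lebesgue measure lifts to a weakly mixing invariant measure of full support, so $\hat T$ is topologically weakly mixing. By a theorem of Furstenberg \cite{Fu67}, the product of a minimal weakly mixing system and a minimal distal system is minimal. Hence $\hat T\times R$ is minimal. It follows that for all non-zero $c\in D$ and all $z\in Y$ the two sequences
$$
v^\pm(n):=F(\hat T^nc^\pm,R^nz)
$$
are both right limits and left limits of the given potential.

We claim that $v^+$ and $v^-$ coincide on a half-line. By Keane's condition, either the points $T^nc$ with $n\geq 0$ avoid all the $u_i$, or the points $T^nc$ with $n\leq 0$ avoid all the $v_j$. On the corresponding half-line we have $\hat T^nc^\pm=(T^nc)^\pm$. The orbit of $c$ is not periodic, so it meets the endpoints of the partition associated with $F$ only finitely many times. The claim follows.

By Theorem~\ref{thm:Remling} we have $v^+=v^-$. Thus, for all $n$ and $z$, the function $x\mapsto F(T^nx,R^nz)$ is continuous at $c$. It is clearly continuous at all the other points of $I$. Replacing $z$ by $R^{-n}z$, we obtain the second property of Definition~\ref{def:flat}. The first property follows from the case $n=0$, since $F(\cdot,z)$ has a limit at $1$.
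\end{proof}

\begin{lemma}
\label{lemma:flat_flow}
Let $M$ be a translation surface without vertical saddle connections and let $V:M\to\R$ be continuous. If $H_p$ has non-empty absolutely continuous spectrum for some regular point $p$, then the lift of $V$ to $X$ is transversally continuous.
\end{lemma}

\begin{proof}
The first property holds because $V$ is uniformly continuous. For an interior point $c$ of $I$ let
$$
v^\pm(t):=\lim_{x\to c\pm 0}V(\phi_t(x))\,.
$$
These limits exist locally uniformly in $t$. The forward and the backward trajectory of $p$ both meet $I$ in a dense set, so $v^+$ and $v^-$ are both right limits and left limits of the potential of $H_p$.

Since there are no vertical saddle connections, the trajectory of $c$ avoids the singularities either in the future or in the past. Hence $v^+$ and $v^-$ coincide on a half-line. By Theorem~\ref{thm:Remling} they are equal, which is the second property.
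\end{proof}

\section{Almost Periods}
\label{sec:periods}

Let $F$ be a transversally continuous function on $X$, with modulus $\omega$. For $\tau\in\G$ and $n\geq 1$ we set
$$
N(\tau):=\sup_{z\in X}|F(\phi_\tau(z))-F(z)|\,,\qquad N_n:=\max_\alpha N(h^n_\alpha)\,.
$$
Since the maps $\phi_t$ form a group of bijections of $X$, we have
\begin{equation}
\label{eq:seminorm}
N(-\tau)=N(\tau)\quad\text{and}\quad N(\tau+\tau')\leq N(\tau)+N(\tau')\,.
\end{equation}

The following lemma is the main estimate of the paper. The orbit of the interval $I^n$ is cut into a controlled number of pieces by the time it has swept out the whole space. Transversal continuity says that $F$ does not jump between consecutive pieces.

\begin{lemma}
\label{lemma:periods}
For all $n\geq 1$ we have
$$
N_n\leq 3d\,\Vert B_{n-1}\Vert\,\Vert B_n\Vert\,\omega(|I^n|)\,.
$$
\end{lemma}

\begin{proof}
Let $H:=\Vert h^{n+1}\Vert$ and $J:=3\Vert B_{n-1}\Vert\,\Vert B_n\Vert$. By formula \eqref{eq:towers} we have
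\begin{equation}
\label{eq:H}
2H\leq 2\Vert B_n\Vert\,\Vert h^n\Vert<J\min_\beta h^n_\beta\,.
\end{equation}
Consider the preimages under $T_n^j$, for $0\leq j<J$, of the left endpoints of the intervals $I^n_\beta$. They divide $I^n$ into at most $dJ$ subintervals. All points of one of these subintervals have the same itinerary, and the same return times, during their first $J$ returns to $I^n$.

Let $0\leq s\leq 2H$. By formula \eqref{eq:H}, the map $\phi_s$ sends each of the subintervals by a translation into a horizontal segment of a single rectangle of $X$. Hence the oscillation of $F\circ\phi_s$ on each subinterval is at most $\omega(|I^n|)$. The function $F\circ\phi_s$ is continuous on $I^n$, so the same bound holds on the closure of each subinterval in $I^n$. Adding these bounds we obtain
\begin{equation}
\label{eq:osc}
|F(\phi_s(x))-F(\phi_s(y))|\leq dJ\,\omega(|I^n|)\,,\quad\text{for all }x,y\in I^n,\ 0\leq s\leq 2H\,.
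\end{equation}

Now fix an index $\alpha$ and a point $z\in X$. The backward trajectory of $z$ meets $I^{n+1}$ twice within time $2H$. Between these two visits it meets $I^n_\alpha$, since the matrix $B_n$ is positive. We can therefore write $z=\phi_s(x)$ with $x\in I^n_\alpha$ and $0\leq s\leq 2H$. Then
$$
\phi_{h^n_\alpha}(z)=\phi_s(T_nx)\,,
$$
and the statement follows from formula \eqref{eq:osc} with $y=T_nx$.
\end{proof}

\begin{corollary}
\label{cor:density}
If $T$ is tame, then $\frac1n\sum_{k=1}^nN_k^2\to 0$ as $n\to\infty$.
\end{corollary}

\begin{proof}
By formula \eqref{eq:tame}, the upper density of the set of indices $k$ for which $\Vert B_{k-1}\Vert>K$ or $\Vert B_k\Vert>K$ tends to zero as $K\to\infty$. For the other indices Lemma~\ref{lemma:periods} gives $N_k\leq 3dK^2\omega(d^{-k})$, which tends to zero. Since $N_k\leq 2\sup|F|$ for all $k$, the statement follows.
\end{proof}

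When the modulus of continuity is a power, the errors are summable and we obtain almost periodicity directly.

\begin{lemma}
\label{lemma:Holder}
Assume that $T$ has Roth growth and that $\omega(\delta)=C\delta^a$ for some $a>0$. Then for every $\epsilon>0$ the set $\{\tau\in\G:N(\tau)\leq\epsilon\}$ has bounded gaps.
\end{lemma}

\begin{proof}
The quantity $\sum_\alpha|I^n_\alpha|h^n_\alpha$ does not depend on $n$, and $\Vert h^n\Vert\geq\Vert Q_n\Vert\min_\alpha h_\alpha$. By formula \eqref{eq:towers} it follows that $|I^n|\leq C'\Vert B_{n-1}\Vert/\Vert Q_n\Vert$. Lemma~\ref{lemma:periods} and Roth growth then give
$$
\Vert B_n\Vert N_n\leq C''\Vert Q_n\Vert^{-a/2}\leq C''d^{-an/2}\,,
$$
so the series $\sum_n\Vert B_n\Vert N_n$ converges.

Let $\tau>0$ be any time at which the trajectory of $0$ visits $I^n$. We decompose this arc of trajectory as in \cite{Zo97}. Cut it at its first and at its last visit to $I^{n+1}$. Each of the two extreme parts consists of at most $\Vert B_n\Vert$ returns to $I^n$. The middle part has its endpoints in $I^{n+1}$, and we repeat the procedure on it. After finitely many steps $\tau$ is written as a sum of heights $h^k_\alpha$, with at most $2\Vert B_k\Vert$ terms for each $k\geq n$. By formula \eqref{eq:seminorm},
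$$
N(\pm\tau)\leq 2\sum_{k\geq n}\Vert B_k\Vert N_k\,.
$$
The right hand side tends to zero as $n\to\infty$. The gaps between the times $\tau$ are at most $\Vert h^n\Vert$, so the proof is complete.
\end{proof}

\section{The Weak Stable Set}
\label{sec:weak_stable}

For $\xi\in\R$ and $k\geq 0$, let
$$
\delta_k(\xi):=\dist(\xi h^k,\Z^d)
$$
be the distance in the maximum norm. We define
\begin{equation}
\label{eq:W}
W:=\bigcap_{\epsilon>0}\Big\{\xi\in\R\,:\,\liminf_{n\to\infty}\frac1n\#\{0\leq k\leq n:\delta_k(\xi)\geq\epsilon\}=0\Big\}\,.
\end{equation}
This is the analogue for the induction, along the line $\R h$, of the generalized weak stable space of \cite{F22}. Note that no convergence of the sequence $\delta_k(\xi)$ is required.

The spectral measure $\sigma_u$ of a function $u\in L^2(X)$ is the positive measure such that
$$
\langle u\circ\phi_t,u\rangle=\int e^{2\pi\imath\xi t}\,d\sigma_u(\xi)\,,\quad\text{for all }t\in\G\,.
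$$
It is a measure on $\R$ if $\G=\R$, and we regard it as a measure on $[0,1)$ if $\G=\Z$.

\begin{lemma}
\label{lemma:carried}
If $T$ is tame, then the spectral measure of every measurable transversally continuous function $F$ is carried by $W$.
\end{lemma}

\begin{proof}
For all real $x$ we have $|e^{2\pi\imath x}-1|\geq 4\dist(x,\Z)$. By the spectral theorem it follows that, for $k\geq 1$,
$$
\begin{aligned}
16\int\delta_k(\xi)^2\,d\sigma_F(\xi)&\leq\sum_\alpha\int|e^{2\pi\imath\xi h^k_\alpha}-1|^2\,d\sigma_F(\xi)\\
&=\sum_\alpha\Vert F\circ\phi_{h^k_\alpha}-F\Vert^2_{L^2(X)}\leq d\,N_k^2\,.
\end{aligned}
$$
By Corollary~\ref{cor:density} and Fatou's lemma we obtain
$$
\liminf_{n\to\infty}\frac1n\sum_{k=0}^n\delta_k(\xi)^2=0\,,\quad\text{for }\sigma_F\text{-almost all }\xi\,.
$$
Every such $\xi$ belongs to $W$.
\end{proof}

We next give the Erd\H{o}s--Kahane argument in the form that we need.

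\begin{lemma}
\label{lemma:dim}
If $T$ is tame, then $W$ has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix $A>0$ and $\eta>0$. By formula \eqref{eq:tame} there is $K\geq 2$ such that, for all large $n$,
\begin{equation}
\label{eq:large}
\prod_{k<n,\ \Vert B_k\Vert>K}(2\Vert B_k\Vert)^d\leq e^{\eta n}\,.
\end{equation}
Let $\epsilon:=1/(K+1)$. Choose $\theta>0$ so small that, for all large $n$,
\begin{equation}
\label{eq:small}
(2K)^{2d\theta n}\cdot\#\big\{E\subset\{0,\dots,n\}\,:\,\#E\leq\theta n\big\}\leq e^{\eta n}\,.
\end{equation}
Let $W_n$ be the set of $\xi\in[-A,A]$ for which the set
$$
E_n(\xi):=\{0\leq k\leq n:\delta_k(\xi)\geq\epsilon\}
$$
has at most $\theta n$ elements. Every point of $W\cap[-A,A]$ belongs to infinitely many of the sets $W_n$.

For $\xi\in W_n$ write $\xi h^k=p_k+e_k$, with $p_k\in\Z^d$ and $\Vert e_k\Vert=\delta_k(\xi)\leq 1/2$. Since $h^{k+1}=B_kh^k$, we have
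\begin{equation}
\label{eq:digits}
p_{k+1}-B_kp_k=B_ke_k-e_{k+1}\,.
\end{equation}
The left hand side is an integer vector. Its norm is at most $(\Vert B_k\Vert+1)/2$, so there are at most $(\Vert B_k\Vert+2)^d\leq(2\Vert B_k\Vert)^d$ possibilities for $p_{k+1}$ once $p_k$ is known. Suppose moreover that $\Vert B_k\Vert\leq K$ and that neither $k$ nor $k+1$ belongs to $E_n(\xi)$. Then the right hand side of \eqref{eq:digits} has norm less than $(K+1)\epsilon=1$, and therefore $p_{k+1}=B_kp_k$.

We can now count the possible vectors $p_n$. The number of choices for $p_0$ is bounded by a constant $C_A$. The steps with $\Vert B_k\Vert>K$ contribute at most the product in formula \eqref{eq:large}. Once the set $E_n(\xi)$ is chosen, at most $2\theta n$ of the other steps involve a choice, each among at most $(2K)^d$ possibilities. By formulas \eqref{eq:large} and \eqref{eq:small}, for large $n$ there are at most $C_Ae^{2\eta n}$ vectors $p_n$.

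Each of them confines $\xi$ to an interval of length at most $1/\Vert h^n\Vert\leq Cd^{-n}$. For every $s>2\eta/\log d$ the series $\sum_nC_Ae^{2\eta n}(Cd^{-n})^s$ converges, so the $s$-dimensional Hausdorff measure of $W\cap[-A,A]$ is zero. Since $\eta$ and $A$ are arbitrary, the lemma is proved.
\end{proof}

\begin{theorem}
\label{thm:criterion}
Assume that $T$ is tame and that the special flow is polynomially weakly mixing. Then every measurable transversally continuous function is constant almost everywhere.
\end{theorem}

\begin{proof}
After subtracting a constant we can assume that the function $F$ has zero average. By Lemmas~\ref{lemma:carried} and~\ref{lemma:dim}, the measure $\sigma_F$ is carried by a set of Hausdorff dimension zero. By Lemma~\ref{lemma:spectral} below, it vanishes on every such set. Hence $\Vert F\Vert^2_{L^2(X)}$, which is the total mass of $\sigma_F$, is zero.
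\end{proof}

\section{Proof of the Main Results}
\label{sec:proofs}

Given an irreducible permutation $\pi$ which is not a rotation, we consider the set of length vectors for which $T=T_{\lambda,\pi}$ satisfies Keane's condition, is tame and weakly mixing, and, if the genus is at least $2$, is polynomially weakly mixing. This set has full measure by Lemma~\ref{lemma:tame} and Theorems~\ref{thm:AvF} and~\ref{thm:pwm}. We prove Theorems~\ref{thm:factor}, \ref{thm:distal} and~\ref{thm:IET} for all such $T$.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The function $f$ is transversally continuous for $\G=\Z$ and $h=(1,\dots,1)$. If the genus is at least $2$, Theorem~\ref{thm:criterion} shows that $f$ is constant almost everywhere, hence constant.

Assume that the genus is $1$. By Lemma~\ref{lemma:genus_one}, one of Veech's vectors $b\in\ker\Omega_\pi$ satisfies $m:=b\cdot h\neq 0$. Let $b^n$ be the image of $b$ under the inverse transpose of $Q_n$. The entries of $b^n$ belong to $\{-1,0,1\}$, and
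$$
b^n\cdot h^n=b^n\cdot Q_nh=b\cdot h=m\,.
$$
By formula \eqref{eq:seminorm} it follows that $N(m)\leq dN_n$ for all $n\geq 1$. By Corollary~\ref{cor:density} we conclude that $N(m)=0$, that is, $f\circ T^m=f$. Since $T$ is weakly mixing, $T^m$ is ergodic, and $f$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $f(x):=\dist(P(x),P(0))$. For all $n\geq 0$ the function
$$
f(T^nx)=\dist(S^nP(x),P(0))
$$
is continuous on $I$. By Theorem~\ref{thm:factor} the function $f$ is constant, so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:distal} and~\ref{thm:IET}]
Under the hypotheses of Theorem~\ref{thm:distal}, Lemma~\ref{lemma:flat_IET} shows that for every $z\in Y$ the function $F(\cdot,z)$ extends continuously to $[0,1]$ and satisfies the hypothesis of Theorem~\ref{thm:factor}. It is therefore constant, which proves Theorem~\ref{thm:distal}.

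The first assertion of Theorem~\ref{thm:IET} is the case in which $Y$ is a single point. The second follows from the first by the Ishii--Pastur--Kotani theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Lemma~\ref{lemma:tame} and Theorem~\ref{thm:pwm}, almost every surface has no vertical saddle connections, and its vertical flow is a polynomially weakly mixing special flow over a tame IET. Assume that $H_p$ has non-empty absolutely continuous spectrum. By Lemma~\ref{lemma:flat_flow} the lift of $V$ is transversally continuous. By Theorem~\ref{thm:criterion} it is constant almost everywhere, so the continuous function $V$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
In almost every direction there are no saddle connections, and the flow is a special flow over an IET with Roth growth (see section~\ref{sec:IET}). If $H_p$ has non-empty absolutely continuous spectrum, then by Lemma~\ref{lemma:flat_flow} the lift of $V$ is transversally continuous, and we can take $\omega(\delta)=C\delta^a$.

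The function $t\mapsto V(\phi_t(p))$ is uniformly continuous, and by Lemma~\ref{lemma:Holder} it has a relatively dense set of $\epsilon$-almost periods for every $\epsilon>0$. It is therefore almost periodic.

The almost periods do not depend on the point, so the family $\{V\circ\phi_t:t\in\R\}$ is precompact in $L^2(M)$. For a weakly mixing flow only the constant functions have this property.
\end{proof}

\section{Spectral Measures and Sets of Dimension Zero}
\label{sec:spectral}

We include for completeness the standard lemma used in the proof of Theorem~\ref{thm:criterion}.

\begin{lemma}
\label{lemma:spectral}
If the special flow is polynomially weakly mixing, then the spectral measure of every zero average function in $L^2(X)$ vanishes on all Borel sets of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Let $Z$ be a Borel set of Hausdorff dimension zero. The functions $u$ such that $\sigma_u(Z)=0$ form the kernel of a spectral projection, which is a closed subspace. It is therefore enough to consider a function $u$ which satisfies \eqref{eq:pwm}.

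Let $\xi_0\in\R$ and let $\mathcal T$ be a positive integer. If $|\xi-\xi_0|\leq 1/(8\mathcal T)$, then the real part of $e^{2\pi\imath(\xi-\xi_0)t}$ is at least $1/\sqrt2$ for $0\leq t\leq\mathcal T$. With the same convention on integrals as in \eqref{eq:pwm}, it follows that
$$
\begin{aligned}
\frac12\,\sigma_u\Big(\Big[\xi_0-\frac1{8\mathcal T},\xi_0+\frac1{8\mathcal T}\Big]\Big)
&\leq\Big\Vert\frac1{\mathcal T}\int_0^{\mathcal T}e^{-2\pi\imath\xi_0t}\,u\circ\phi_t\,dt\Big\Vert^2_{L^2(X)}\\
&\leq\frac2{\mathcal T}\int_0^{\mathcal T}|\langle u\circ\phi_t,u\rangle|\,dt\leq 2C^{1/2}\,\mathcal T^{-a/2}\,,
\end{aligned}
$$
where the last step is the Cauchy--Schwarz inequality. Hence there is $C'>0$ such that $\sigma_u(J)\leq C'|J|^{a/2}$ for every interval $J$. The set $Z$ has covers by intervals $J_i$ for which $\sum_i|J_i|^{a/2}$ is arbitrarily small, so $\sigma_u(Z)=0$.
\end{proof}

\end{document}
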